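\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem*{Thbis}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Alg}{ALGORITHM}
\newtheorem*{Rks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Cr}{\mathsf{C}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\bw}{\overline{w}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Universality and non-universality of crossing probabilities on half-planar Boltzmann maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider critical site, bond and face percolation on half-planar Boltzmann maps in the dilute phase, bipartite or not. We determine all the weight sequences for which crossing probabilities have a non-degenerate scaling limit, and we compute this limit. The arccosine formula obtained by Angel and Richier for triangulations and quadrangulations holds if and only if the face degrees are in the Gaussian domain of attraction. For maps with large faces it is replaced by a generalized arcsine law. The parameter of this law depends only on the stability index for site and bond percolation, whereas for face percolation it also depends on the microscopic weights.
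\end{abstract}

\section{Introduction}

This paper deals with the analogue of Cardy's formula for Bernoulli percolation on random maps of the half-plane. Label the vertices of the (simple) boundary by $\mathbb{Z}$, colour the arcs $[-A,0]$ and $[B,\infty)$ black, and colour the rest of the boundary white. Let $\Cr(A,B)$ be the event that the two black arcs are connected. The following result is due to Angel for site percolation on triangulations, and to Richier in the other five cases.

\begin{Thbis}[Theorem 3.3 in \cite{Ang}, Theorem 1.2 in \cite{Ric}]
For critical site, bond and face percolation on the uniform infinite half-planar triangulation and quadrangulation, and for $a,b>0$,
\begin{equation}\label{angel}
\lim_{\lambda\to\infty}\PP\big(\Cr(\lambda a,\lambda b)\big)=\frac1\pi\arccos\Big(\frac{b-a}{a+b}\Big).
\end{equation}
\end{Thbis}

Richier suggested that his methods should extend to Boltzmann maps, in which a face of degree $k$ receives an arbitrary weight $q_k$. For bipartite weights, the percolation thresholds of these maps have since been computed \cite{Cur,CR,BC}. Our purpose is to find the exact range of validity of \eqref{angel} among Boltzmann maps, and the limit that replaces it outside this range.

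Precise definitions are given in Section \ref{sec:maps}. Let $\q=(q_k)_{k\ge1}$ be an admissible weight sequence, $W_k$ the total weight of the maps of perimeter $k$, and $c$ the exponential growth rate of $W_k$. Set
\[
\g=\sum_{k\ge0}(k+1)W_kc^{-k-2},\qquad \eta=\Big(\sum_{k\ge0}W_kc^{-k-1}\Big)^2 .
\]
The \emph{dilute phase} is defined by $\g<\infty$. There, the half-planar Boltzmann map $M$ has an infinite core $\hM$ with a simple boundary, and the critical points are
\begin{equation}\label{pc}
p_{c,\rm site}=1-\frac{\eta}{\g},\qquad p_{c,\rm bond}=\frac{\g}{1+\g},\qquad p_{c,\rm face}=\frac{1+\g}{1+2\g}.
\end{equation}
For bipartite weights these are the percolation thresholds \cite[Theorem 2]{BC}. In general they are the values at which the drift of the exploration changes sign, and we take \eqref{pc} as the definition.

We say that $\q$ is \emph{of type} $\alpha\in(\frac12,\frac32]$ if it is critical and
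\[
V(n)=\sum_{1\le k\le n}k^{3/2}q_{k+2}c^{k}
\]
is regularly varying with index $\frac32-\alpha$. For bipartite weights, this means that the degree of a typical face is attracted to a stable law of index $\alpha+\frac12$; see \cite{CR}. Thus type $\frac32$ is the Gaussian domain of attraction. A sequence of type $\alpha>1$ is dilute.

Let $Z_A$ be the largest $B\ge1$ for which $\Cr(A,B)$ occurs, with $Z_A=0$ if there is none. For $\beta\in(0,1)$, put
\[
\Phi_\beta(a,b)=\frac{\sin\pi\beta}{\pi}\int_{b/a}^{\infty}\frac{dx}{x^{\beta}(1+x)} .
\]
The function $\Phi_{1/2}$ is the right-hand side of \eqref{angel}. Here is our main result.

\begin{Th}\label{main}
Let $\q$ be any admissible sequence with $\g<\infty$, and consider critical site, bond or face percolation on $\hM$. Then $Z_A/A$ converges in distribution, as $A\to\infty$, to a finite random variable that is not almost surely zero if and only if $\q$ is of type $\alpha$ for some $\alpha\in(1,\frac32]$. In this case, for all $a,b>0$,
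\[
\lim_{\lambda\to\infty}\PP\big(\Cr(\lambda a,\lambda b)\big)=\Phi_\beta(a,b),
\]
where $\beta\in(0,1)$ is given by
\[
\beta=\alpha-1\quad\text{(site and bond)},\qquad\qquad
\cot\pi\beta=-\frac{\cot\pi\alpha}{1+2\g}\quad\text{(face)}.
\]
\end{Th}

\begin{Cor}\label{cor}
\begin{enumerate}
\item In the dilute phase and for each of the three models, \eqref{angel} holds for all $a,b>0$ if and only if $\q$ is of type $\frac32$. In particular it holds for every critical sequence with $\sum k^{3/2}q_kc^k<\infty$, and so for critical $d$-angulations for every $d\ge3$.
\item For each $\alpha\in(1,\frac32)$, the parameter $\beta$ of face percolation takes a whole interval of values as $\q$ ranges over the sequences of type $\alpha$.
\end{enumerate}
\end{Cor}

When $\g=\infty$, the site and bond formulas in \eqref{pc} degenerate to $1$. Face percolation remains of interest, and has a non-trivial limit for every $p$. We write $\Cr^M$ for the crossing event in $M$, whose boundary is not simple.

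\begin{Th}\label{dense}
Let $\q$ be of type $\alpha\in(\frac12,1)$. For face percolation on $M$ with any parameter $p\in(0,1)$, we have $\PP(\Cr^M(\lambda a,\lambda b))\to\Phi_\beta(a,b)$, where $\cot\pi\beta=(1-2p)\cot\pi\alpha$.
\end{Th}

\begin{Rks}
The idea of reading the crossing event from the overshoot of a random walk is Angel's \cite{Ang}. The bond and face explorations come from \cite{AC,Cur}, and the site exploration from \cite{Ric}. We also use Budd's edge-by-edge peeling \cite{Bud}, and the core decomposition as in \cite{CM,RicB,BC}. Three further ingredients are needed. The first is the exact law of the length swallowed by a face, which replaces the list of configurations used in \cite{Ric}. The second is a comparison between crossings and overshoots that requires no regularity of the weights. The third is a complex-analytic argument giving the converse for face percolation.

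The face exponent has a continuum counterpart. Miller, Sheffield and Werner \cite{MSW} explore a $\mathrm{CLE}_\kappa$ on a quantum half-plane, each loop being open with probability $p$, and obtain stable processes of index $4/\kappa$ whose asymmetry depends on $p$. In our setting $p$ must equal $p_{c,\rm face}$, and this is how the microscopic weights enter the limit.

Our statements are annealed and concern crossing probabilities only. For particular models, convergence of the interface \cite{GM} and a quenched form of Cardy's formula \cite{HS} are known, and we do not extend those results. Nor do we treat simple boundaries when $\g=\infty$. Finally, loops are allowed in our maps, so that $\hM$ is the map of \cite{Ric} for quadrangulations, and its version with loops for triangulations.
\end{Rks}

\section{Random planar maps and percolation models}\label{sec:maps}

The letters $C,C'$ denote positive finite constants, which may change from line to line. We use the standard theorems on regular variation (Karamata, Potter, monotone density) from \cite{BGT}, and the fluctuation theory of \cite[Chapters XII and XVIII]{Fel}.

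\subsection{Boltzmann distributions and their types}

Maps are planar and rooted, and may have loops and multiple edges. The root face is called external, and its degree $|\partial\m|$ is the perimeter of the map $\m$. Let $q_k\ge0$, with $q_k>0$ for some $k\ge3$. The weight $\omega(\m)$ is the product of the $q_{\deg f}$ over the internal faces $f$. We write $W_\ell$ for the total weight of the maps of perimeter $\ell$, and $W^\bullet_\ell$ for that of the same maps with a marked vertex, with $W_0=W_0^\bullet=1$. The sequence $\q$ is \emph{admissible} if $W_2^\bullet<\infty$, and \emph{bipartite} if $q_k=0$ for odd $k$. Normalizing $\omega$ by $W_\ell$ gives the Boltzmann law $\PP_\ell$.

\begin{Thbis}[Section 3 in \cite{Bud}]
If $\q$ is admissible, there are $c>0$ and $r\in(-1,1]$, with $r=1$ exactly when $\q$ is bipartite, such that $h_\ell=c^{-\ell}W_\ell^\bullet$ satisfies
\[
\sum_{\ell\ge0}h_\ell z^\ell=\big((1-z)(1+rz)\big)^{-1/2}.
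\]
With $w_k=c^{-k}W_k$, the formulas
\[
\nu(m-1)=q_{m+1}c^{m-1}\quad(m\ge0),\qquad \nu(-k-2)=2w_k/c^2\quad(k\ge0)
\]
define a probability measure on $\mathbb{Z}$. The function $h$, extended by zero to the negative integers, is $\nu$-harmonic on the positive integers.
\end{Thbis}

The sequence $\q$ is \emph{critical} if the walk with step law $\nu$ oscillates. Tutte's equation reads
\begin{equation}\label{tutte}
w_{j+1}=\sum_{m\ge0}\nu(m-1)w_{j+m}+c^{-2}\sum_{k+l=j-1}w_kw_l\qquad(j\ge0).
\end{equation}
We set
\[
w(x)=\sum_{k\ge0}w_kx^k,\qquad \bw(j)=\sum_{k\ge j}w_k,\qquad \gamma(x)=\sum_{j\ge0}\bw(j)x^j=\frac{w(1)-xw(x)}{1-x},
\]
and $\bar\nu(i)=\nu([i,\infty))$. Thus $\g=\gamma(1)/c^2$ and $\eta=w(1)^2/c^2$.

Since $h$ tends to zero at infinity, optional stopping shows that $h_k$ is the probability that the $\nu$-walk started at $k$ enters $\mathbb{Z}_{\le0}$ at $0$. In other words, $h$ is the renewal sequence of the strict descending ladder heights. Let $G$ be the first weak ascending ladder height. The Wiener--Hopf factorization gives, for imaginary $s$,
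\begin{equation}\label{WH}
1-\sum_k\nu(k)e^{sk}=\sigma(s)\kappa(-s),
\end{equation}
where
\[
\sigma(s)=\sqrt{(1-e^{-s})(1+re^{-s})},\qquad \kappa(s)=1-\EE[e^{-sG};G<\infty].
\]
The descending ladder height is finite and has infinite mean. If $\g<\infty$, the negative part of $\nu$ is integrable, so $\nu$ must be centered. Hence $\q$ is critical, and
\begin{equation}\label{expo}
\sum_{i\ge0}\bar\nu(i)=\sum_{m\ge0}m\,\nu(m-1)=1+2\g .
\end{equation}

\begin{Lem}
For fixed $j$ we have $w_{k+j}/w_k\to1$, where $j$ and $k$ are even in the bipartite case. Moreover,
\begin{gather}
\bw(k)\underset{k\to\infty}{\sim}\frac{c^2\sqrt{1+r}}{2\pi}\int_0^\infty e^{-ks}s^{-1/2}\kappa(s)\,ds,\label{tail}\\
\bw(j)\le C\,(k/j)^{3/2}\,\bw(k)\qquad(1\le j\le k).\label{dom}
\end{gather}
\end{Lem}

\begin{proof}
For $n\ge0$, the coefficient of $z^{n+2}$ in $-\sqrt{(1-z)(1+rz)}$ is $\frac1\pi\int_{-r}^1x^n\sqrt{(1-x)(x+r)}\,dx$. Extracting the coefficient of $z^{k+2}$ from \eqref{WH}, with $z=e^{-s}$, gives a version of the classical one-cut formula:
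\[
w_k=\frac{c^2}{2\pi}\int_{-r}^1x^k\sqrt{(1-x)(x+r)}\,\big(1-\EE[x^G;G<\infty]\big)\,dx .
\]
The density is positive on $(-r,1)$, and it is even in the bipartite case. This gives the ratio limit. Summing over $k$ introduces a factor $1/(1-x)$, so that only the neighbourhood of $x=1$ contributes to the asymptotics of $\bw$. The substitution $x=e^{-s}$ yields \eqref{tail}. Finally, $k^{3/2}$ times the integral in \eqref{tail} equals $\int_0^\infty e^{-u}u^{-1/2}k\kappa(u/k)\,du$. This is non-decreasing in $k$ because $\kappa$ is concave and non-negative, and \eqref{dom} follows.
\end{proof}

The next statement is close to results proved for bipartite weights in \cite[Section 2]{CR}.

\begin{Prop}\label{types}
For critical $\q$ and $\alpha\in(\frac12,\frac32]$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\q$ is of type $\alpha$;
\item[(ii)] $\kappa$ is regularly varying at $0$ with index $\alpha-\frac12$;
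\item[(iii)] $\bw$ is regularly varying with index $-\alpha$.
\end{enumerate}
\end{Prop}

\begin{proof}
The equivalence of (ii) and (iii) follows from \eqref{tail}, Karamata's Tauberian theorem, and the monotone density theorem applied to $u\mapsto\kappa(u^2)$.

Put $\theta=\frac32-\alpha\in[0,1)$ and $U(n)=\EE[G\wedge n]$. By Karamata's theorem, (ii) says that $U$ is regularly varying with index $\theta$. By duality, $\PP(G=j)=\sum_kh_k\nu(j+k)$. With $H(l)=\sum_{k<l}h_k\sim C\sqrt l$, this gives
\[
U(n)=\sum_{i\ge1}\nu(i)\sum_{l=i-n+1}^{i}H(l).
\]
As $i\to\infty$, the inner sum is equivalent to $C(i^{3/2}-(i-n)_+^{3/2})$, uniformly in $n\ge1$. So either $U$ and $V$ are both bounded, hence both slowly varying, or
\[
U(n)\sim C\sum_{i\ge1}\nu(i)\big(i^{3/2}-(i-n)_+^{3/2}\big)=C'\int_0^1\sqrt{1-t}\;V(n/t)\,dt .
\]
Potter's bounds now show that (i) implies (ii).

Conversely, assume (ii). Since $V\le CU$, the monotone functions $V(\lambda\,\cdot)/U(\lambda)$ have subsequential limits $V_*$, and these satisfy $V_*(u)\le Cu^\theta$. By dominated convergence, $C'\int_0^1\sqrt{1-t}\,V_*(u/t)\,dt=u^\theta$ for all $u>0$. Thus the multiplicative convolution of the bounded function $u^{-\theta}V_*(u)$ with a fixed integrable kernel is constant. The Mellin transform of this kernel is the Beta function $B(1-\theta+i\xi,\frac32)$, which does not vanish for real $\xi$. By Wiener's theorem, $u^{-\theta}V_*(u)$ is a positive constant, which does not depend on the subsequence. Hence $V\sim CU$.
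\end{proof}

\subsection{Half-planar maps and the spatial Markov property}

As $\ell\to\infty$, the law $\PP_\ell$ converges locally, with the external face marked, to the law of a one-ended infinite map $M$. This is proved in \cite{Cur} for bipartite weights, and the argument is the same in general. By the ratio limit, the probabilities of the outcomes of a peeling step converge to those in (M2) below. The limits sum to one, so any finite number of steps converges in total variation. A vertex of the explored boundary is surrounded after a geometric number of peelings on its left, so every ball is explored in finitely many steps.

The corners of the external face of $M$ are labelled by $\mathbb{Z}$, and $(i,i+1)$ is called a \emph{side}. Two sides may belong to the same edge. We write $i\sim j$ when two corners belong to the same vertex. The following properties are inherited from $\PP_\ell$.

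\begin{enumerate}
\item[(M1)] The law of $M$ is invariant under shifts and reflection of the labels.
\item[(M2)] Peeling a side reveals a face with $m$ other sides with probability $\nu(m-1)$. With probability $w_k/c^2$, the side is instead glued to a side on its right, enclosing $k$ sides, and likewise on its left. In all cases the unexplored infinite part is an independent copy of $M$.
\item[(M3)] For a finite map $\m$ of perimeter $k$, the event that $0\sim k$ and that the part cut off between these corners is $\m$ has probability $c^{-k}\omega(\m)$. Given this event, the rest of the map has the law of $M$.
\end{enumerate}

We call $(n,n+1)$ a \emph{core side} if there are no $i\le n<j$ with $i\sim j$. We include a proof of the following known decomposition (see \cite{CM,RicB,BC}) in order to cover non-bipartite weights.

\begin{Lem}\label{core}
Assume $\g<\infty$. Conditionally on $(-1,0)$ being a core side, $M$ consists of a half-planar map $\hM$ with a simple boundary, and of finite \emph{pieces} attached at its boundary vertices. The pieces are independent of each other and of $\hM$, and each equals $\m$ with probability $c^{-|\partial\m|}\omega(\m)/w(1)$.
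\end{Lem}

\begin{proof}
By (M3), the expected number of pairs $i<0\le j$ with $i\sim j$ is $\sum kw_k<\infty$. If there is such a pair, planarity provides an outermost one, and then $(i-1,i)$ and $(j,j+1)$ are core sides. By (M1), a given side is therefore a core side with positive probability, and consecutive core sides are separated by finite pieces.

Now prescribe the pieces $\m_{-n},\dots,\m_n$ nearest to the core side $(-1,0)$. This amounts to requiring that these maps be cut off at the corresponding corners, and that the sides between the corners $-n-1$ and $n+1$ of the remaining map be core sides. The second condition does not involve the $\m_i$, and the remaining map determines the core. The product form follows from (M3).
\end{proof}

The core sides thus form a stationary renewal process, with mean spacing $\mu=1+w'(1)/w(1)$. Without the conditioning, the core rooted at the last core side before the corner $0$ has the law of $\hM$ and is independent of this process. The law of $\hM$ is invariant under shifts and reflection.

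\subsection{Percolation models}

The \emph{elements} of a map are its vertices, edges or internal faces, according to the model. Given the map, they are open (black) with probability $p$ and closed (white) otherwise, independently. The measure $\PP$ averages over the map and the colours. Non-integer lengths are rounded down.

In the site and bond models, an \emph{inner open path} is a path that uses no boundary edge and satisfies the following. In the bond model, all its edges are open. In the site model, all its vertices other than the endpoints are open and off the boundary. The event $\Cr(A,B)$ is the existence of an inner open path from $[-A,0]$ to $[B,\infty)$. For $B\ge2$ this is the event of the introduction, as one sees by taking a shortest crossing.

In the face model, $\Cr(A,B)$ is the existence of a chain of open faces, consecutive ones sharing an edge, that leads from a boundary edge of $[-A,0]$ to one of $[B,\infty)$. The event $\Cr^M(A,B)$ is defined in the same way using the sides of $M$. It includes the case of an edge having one side in each arc. All these events increase with $A$ and decrease with $B$.

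\subsection{Overshoots of random walks}

Let $(S_n)$ be a walk on $\mathbb{Z}$ with step $X$ that does not drift to $+\infty$. Let $D\ge1$ be its strict descending ladder height, and $\delta(s)=1-\EE[e^{-sD}]$. For $S_0=A\ge0$, put
\[
T=\inf\{n:S_n<0\},\qquad Y_A=-S_T .
\]

\begin{Lem}[Dynkin--Lamperti]\label{DL}
The variable $Y_A/A$ converges in distribution to a finite limit that is not almost surely zero if and only if $\delta$ is regularly varying at $0$ with an index $\beta\in(0,1)$. In this case $\PP(Y_A\ge bA)\to\Phi_\beta(1,b)$ for $b>0$.
\end{Lem}

\begin{proof}
The variable $Y_A$ is the overshoot above $A$ of a renewal process with step $D$. The direct part is thus \cite[Theorem 8.6.3]{BGT}. For the converse, decomposing according to the last renewal gives
\[
\sum_{A\ge0}z^A\,\EE[t^{Y_A}]=\frac{t\,\EE[t^D-z^D]}{(t-z)(1-\EE[z^D])}.
\]
Take $z=e^{-1/\lambda}$ and $t=e^{-v/\lambda}$, and divide by $\lambda$. If $Y_A/A\to Y$ in distribution, then
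\[
\frac{\delta(v/\lambda)}{\delta(1/\lambda)}\longrightarrow 1+(v-1)\int_0^\infty e^{-u}\,\EE[e^{-uvY}]\,du .
\]
So $\delta$ is regularly varying with an index in $[0,1]$. The indices $0$ and $1$ would force $Y=\infty$ and $Y=0$ respectively.
\end{proof}

We also record a consequence of the continuity theorem, applied to the compound Poisson laws with Laplace exponents $\delta(\cdot/\lambda)/\delta(1/\lambda)$. If $\delta$ is regularly varying at $0$ with index $\beta\in(0,1]$, then
\begin{equation}\label{imag}
\delta(s/\lambda)/\delta(1/\lambda)\longrightarrow s^\beta\quad\text{locally uniformly for imaginary $s$.}
\end{equation}
The same holds for $\kappa$ and $\sigma$. Complex powers are always the principal ones.

\section{The face incident to the root edge}\label{sec:face}

In this section $\g<\infty$. Reveal the face of $\hM$ incident to the boundary edge $(-1,0)$, delete this edge, and keep the core of what is left. We call this core the \emph{remaining map}. Its boundary consists of an arc $(-\infty,-1-R_l]$, then $\mathcal{E}\ge1$ \emph{exposed} edges of the face, then an arc $[R,\infty)$. Thus $R$ is the rightmost boundary vertex of the face. By reflection, $(\mathcal{E},R_l)$ and $(\mathcal{E},R)$ have the same law.

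Put $Q(y)=\sum_{j\ge0}\PP(R>j)y^j$. For bipartite weights, the Markov property and the three numerical values in the next statement are due to Budd and Curien \cite{BC}.

\begin{Prop}\label{lawR}
The remaining map, rooted at its last exposed edge, has the law of $\hM$ and is independent of the removed part. For $x\in[0,1)$ and $y=xw(x)/w(1)$,
\begin{equation}\label{Q}
Q(y)=\frac{w(1)}{c^2}\,\frac{\gamma(x)}{w(x)} .
\end{equation}
Moreover $\PP(R>0)=\eta$, $\EE[R]=\g$ and $\EE[\mathcal{E}]=1+2\g$.
\end{Prop}

\begin{proof}
Realize $\hM$ as the core of $M$, conditioned on the event $\mathsf{K}$ that $(-1,0)$ is a core side. On $\mathsf{K}$, peeling this side reveals a face, with $m$ other sides say. In the unexplored map $M'$, label the corners so that these sides lie between $-m$ and $0$. Then $\mathsf{K}$ occurs if and only if one of these $m$ sides is a core side of $M'$. In that case the remaining map is the core of $M'$, and $\mathcal{E}$ is the number of such sides. By (M2), each of the $m$ sides is a core side of $M'$ with probability $\PP(\mathsf{K})$. So \eqref{expo} gives $\EE[\mathcal{E}]=1+2\g$.

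Let $(-I-1,-I)$ be the last of these core sides. Let $\mathfrak{p}$ be the piece of $M'$ that follows it, and $-I,\dots,J$ its corners, where $J\ge0$. Apply Lemma \ref{core} to $M'$. The factors $\PP(\mathsf{K})$ cancel, and for $0\le i<m$, $j\ge0$ and $|\partial\m|=i+j$ we get
\begin{equation}\label{config}
\PP\big(\text{the face has degree }m+1,\ I=i,\ \mathfrak{p}=\m\ \big|\ \mathsf{K}\big)=\nu(m-1)\,\frac{c^{-i-j}\omega(\m)}{w(1)} .
\end{equation}
By the same lemma, the core of $M'$ is independent of $m$, $I$ and the pieces of $M'$. These data determine the removed part, which proves the first assertion.

By \eqref{config}, $J$ equals $j$ with probability $u_j/w(1)$, where $u_j=\sum_{i\ge0}\bar\nu(i)w_{i+j}$. Using \eqref{tutte} and $\sum_m\nu(m-1)=1-2w(1)/c^2$, we find
\begin{align*}
u_j-u_{j+1}&=\sum_{m\ge0}\nu(m-1)(w_j-w_{j+m})\\
&=w_j-w_{j+1}+c^{-2}\,[x^{j+1}]\big(w(1)-xw(x)\big)^2 .
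\end{align*}
Both $u_j$ and $w_j$ tend to zero, and the square vanishes at $x=1$. Summing therefore gives
\[
\sum_{j\ge0}u_jx^j=w(x)-\frac{(w(1)-xw(x))^2}{c^2(1-x)} .
\]
On the other hand, $J$ is the last corner in $M$ of the core vertex $R$. So $J=R+\ell_0+\dots+\ell_R$, where $\ell_n$ is the perimeter of the piece of $M$ attached at the core vertex $n$. By Lemma \ref{core}, the left-hand side above equals $w(x)\,\EE[y^R]$. Since $Q(y)=(1-\EE[y^R])/(1-y)$ and $w(1)(1-y)=(1-x)\gamma(x)$, this is \eqref{Q}. Take $x=0$ and $x\to1$ to obtain the last two values.
\end{proof}

With $i=j=1$ and $\m$ a single edge, \eqref{config} shows that
\begin{equation}\label{corner}
\PP\big(\text{the face at $(-1,0)$ is also incident to the edge $(0,1)$}\big)>0 .
\end{equation}
The following estimates hold for every dilute sequence.

\begin{Lem}\label{est}
We have $Q'(1-)=\infty$ and
\begin{gather}
Q(1)-Q(e^{-s})\underset{s\to0}{\sim}c^{-2}\big(\gamma(1)-\gamma(e^{-s/\mu})\big),\label{Qgamma}\\
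C^{-1}\bw(k)\le\PP(R\ge k)\le C\,\bw(k)\qquad(k\ge0),\label{Rtail}\\
\lim_{K\to\infty}\ \sup_{k\ge0}\ \PP(\mathcal{E}>K\mid R\ge k)=0.\label{tight}
\end{gather}
\end{Lem}

\begin{proof}
By \eqref{dom}, $\bw(k)\ge C^{-1}k^{-3/2}$, so $\gamma'(x)\to\infty$ as $x\to1$. Meanwhile $w'$ stays bounded and $dy/dx\to\mu$. Differentiating \eqref{Q} thus gives
\[
Q'(y)\sim\frac{\gamma'(x)}{c^2\mu},\qquad 1-y\sim\mu(1-x).
\]
Integration, together with the concavity of $s\mapsto\gamma(1)-\gamma(e^{-s})$, yields \eqref{Qgamma}.

Since $R\le J$ and $\mathcal{E}\le m$, formula \eqref{config} gives
\begin{equation}\label{joint}
\PP(R\ge k,\ \mathcal{E}>K)\le\frac{\bw(k)}{w(1)}\sum_{m>K}m\,\nu(m-1).
\end{equation}
For $K=0$, this is the upper bound in \eqref{Rtail}. For the lower bound, take $y=e^{-1/k}$ with $k$ large. Then
\[
Q'(y)\ge C^{-1}\sum_{j\le k}j\,\bw(j)\ge C^{-1}k^2\bw(k).
\]
On the other hand, for $\eps\in(0,1)$, the upper bound and \eqref{dom} give
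\[
Q'(y)\le C\sum_{j\le\eps k}j\,\bw(j)+Ck^2\,\PP(R>\eps k)\le C\sqrt\eps\,k^2\bw(k)+Ck^2\,\PP(R>\eps k),
\]
with constants independent of $\eps$. Fixing $\eps$ small, we get $\PP(R>\eps k)\ge C^{-1}\bw(k)$. One more application of \eqref{dom} proves the lower bound. Finally, \eqref{tight} follows from \eqref{joint} and \eqref{Rtail}.
\end{proof}

\section{Scaling limits of crossing probabilities}

For each model we first find an exploration walk. We then show that $Z_A/A$ behaves like the rescaled overshoot $Y_A/A$, and determine when Lemma \ref{DL} applies.

\subsection{Crossing probabilities for site and bond percolation}

Throughout this subsection, $\g<\infty$ and $p$ is the critical value \eqref{pc}.

\subsubsection{Peeling process and scaling limit}

The crossing events do not depend on the colours of the boundary elements. We may therefore give independent Bernoulli colours to the elements on the left of $-A$.

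\begin{Alg}\label{algSB}
The boundary of the current map has a \emph{free part} on the left, whose colours are unknown, and a \emph{black part} on the right. Initially the black part is $[-A,\infty)$. One step consists in examining the rightmost free element.
\begin{itemize}
\item If it is open, it joins the black part.
\item If it is a closed edge, reveal the face incident to it and pass to the remaining map.
\item If it is a closed vertex, reveal the face incident to the boundary edge on its left and pass to the remaining map. Repeat this until a face with $R>0$ is found.
\end{itemize}
Newly exposed elements join the free part.
\end{Alg}

Let $S_n$ be $A$ plus the net length gained by the black part during the first $n$ steps. By Proposition \ref{lawR}, $(S_n)$ is a random walk. Its step $X$ equals $1$ with probability $p$. Otherwise it has the law of $-R$ in the bond model, and that of $1-R$ given $R>0$ in the site model. The mean of $X$ is $p-(1-p)\g$, respectively $1-(1-p)\g/\eta$, and it vanishes by \eqref{pc}.

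For $n<T$, the arc between the left end of the black part and the vertex $0$ has length $S_n$. We call it the \emph{black segment}. At time $T$, the left end of the black part is the vertex $Y_A$ of the original boundary, and this vertex lies on the last revealed face.

\begin{Prop}\label{ladderSB}
The function $\delta$ is regularly varying at $0$ with index $\beta\in(0,1)$ if and only if $\beta\le\frac12$ and $\q$ is of type $1+\beta$.
\end{Prop}

\begin{proof}
The walk is centered and its only positive step is $1$. Hence $\PP(D=d)=\PP(X\le-d)/p$ for $d\ge1$. It follows that $\delta(s)$ is proportional to $Q(1)-e^{-s}Q(e^{-s})$ in the bond model, and to $Q(1)-Q(e^{-s})$ in the site model. By Lemma \ref{est}, in both cases
\[
\delta(s)\sim C\sum_{j\ge0}\bw(j)\big(1-e^{-sj/\mu}\big).
\]
By Karamata's theorem and the monotone density theorem, this is regularly varying with index $\beta\in(0,1)$ if and only if $\bw$ is regularly varying with index $-1-\beta$. In that case \eqref{dom} forces $\beta\le\frac12$. We conclude with Proposition \ref{types}.
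\end{proof}

Call a free element \emph{old} if it lies on the boundary of $\hM$, and \emph{new} otherwise. The new elements are always to the right of the old ones. We also need the \emph{modified exploration}, which is Algorithm \ref{algSB} with every old element treated as closed. We call its steps \emph{ordinary} or \emph{forced} according to whether the examined element is new or old. The ordinary steps are i.i.d.\ copies of a step of Algorithm \ref{algSB}. The forced steps are i.i.d.\ copies of a step with a closed element.

In the modified exploration, each vertex of the black part either belongs to $[-A,\infty)$ or is joined to it by an inner open path. Up to the time when the black segment disappears, the same is true of the black segment and $[-A,0]$. To an old element we associate a boundary vertex: the element itself in the site model, and its right endpoint in the bond model. At every forced step except the first, this vertex is joined by an inner open path to $[-A,\infty)$. It is joined to $[-A,0]$ if the black segment still exists.

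\subsubsection{Crossings under a revealed face}

\begin{Lem}\label{arch}
Almost surely, for every $n$, an inner open path of $\hM$ joins $(-\infty,-n]$ to $[n,\infty)$.
\end{Lem}

\begin{proof}
Run the modified exploration with $A=0$. An old element is examined at most once. By shift invariance, it thus suffices to show that there are infinitely many forced steps.

Revealing a face changes the length of the boundary by $\mathcal{E}-1-R_l-R$, which is centered by Proposition \ref{lawR}. By Wald's identity, the change over an ordinary step is centered too. Since $\EE[X]=0$, so is the change in the length of the free part, which equals $-1$ with probability at least $p$. The corresponding random walk is therefore unbounded from below. As the number of new free elements cannot become negative, infinitely many old elements are removed from the boundary. So if there are only finitely many forced steps, infinitely many revealed faces swallow an old element.

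A face swallows an old element when $R_l\ge k$, for a value $k$ known before the face is revealed. By \eqref{tight} we can choose $K$ so that $\PP(\mathcal{E}\le K\mid R_l\ge k)\ge\frac12$ for every $k$, and $\PP(R>0,\mathcal{E}\le K)>0$. After a face with $R_l\ge k$ and $\mathcal{E}\le K$, at most $K+1$ new free elements remain. If the current step is unfinished, the next face finishes it and exposes at most $K$ edges with a fixed positive probability. All the remaining new elements are then open with probability at least $p^{2K+1}$, and a forced step follows. The conditional Borel--Cantelli lemma concludes the proof.
\end{proof}

Return to the face at $(-1,0)$ in $\hM$. Let $\mathsf{B}_K$ be the event that an inner open path joins a vertex of $[0,K]$ to a vertex of $[R-K,R]$, the first vertex being different from $0$ in the site model.

\begin{Lem}\label{bridge}
We have $\displaystyle\lim_{K\to\infty}\limsup_{k\to\infty}\PP(\mathsf{B}_K^c\mid R\ge k)=0$.
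\end{Lem}

\begin{proof}
We use the notation of the proof of Proposition \ref{lawR}, and extend the percolation to $M$. By \eqref{config}, given $I=i$ and $J=j$, the piece $\mathfrak{p}$ has law $\PP_{i+j}$. Root it at the corner $0$, so that its corner $j-n$ can also be labelled $-i-n$.

For a percolated map with a boundary, let $\mathsf{A}_{i,K}$ be the following event. There is an inner open path of length at most $K$, which starts from one of the corners $1,\dots,K$, at a vertex other than that of the corner $0$, and ends at one of the corners $-i-1,\dots,-i-K$. This event is local. By Lemma \ref{arch}, its probability in $M$ tends to $1$ as $K\to\infty$. Hence
\[
\lim_{K\to\infty}\limsup_{\ell\to\infty}\PP_\ell(\mathsf{A}_{i,K}^c)=0\qquad\text{for every }i .
\]

Suppose that $R>2K$ and that $\mathfrak{p}$ satisfies $\mathsf{A}_{I,K}$. The path is also an inner open path of $M$. Its ends lie in the pieces of $M$ attached at two core vertices $n\le K$ and $n'\in[R-K,R]$, which are distinct. It therefore contains a path of $\hM$ from $n$ to $n'$. In the site model the path has no boundary vertex in its interior, so $n$ is its starting point and $n\neq0$. Thus $\mathsf{B}_K$ occurs. For $k>2K$, formula \eqref{config} and the inequality $R\le J$ now give
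\[
\PP(R\ge k,\ \mathsf{B}_K^c)\le\frac{\bw(k)}{w(1)}\sum_{i\ge0}\bar\nu(i)\,\sup_{\ell\ge k}\PP_\ell(\mathsf{A}_{i,K}^c).
\]
We conclude by \eqref{Rtail}, \eqref{expo} and dominated convergence.
\end{proof}

\subsubsection{Stopped peeling process}

\begin{Lem}\label{upper}
We have $Z_A\le Y_A+\Delta$, where $\Delta$ is almost surely finite and its law does not depend on $A\ge0$.
\end{Lem}

\begin{proof}
Run Algorithm \ref{algSB}. Every examined element is old or lies on a face revealed earlier, and every revealed face is incident to a closed examined element. By induction, each revealed face is joined to the boundary, on the left of $-A$, by a curve that meets the map only at closed examined elements.

In the site model, extend the curve of the last face revealed at step $T$ to the vertex $Y_A$. An inner open path from $[-A,0]$ cannot cross this curve, so $Z_A\le Y_A$.

In the bond model such a path could pass through $Y_A$, so we continue the exploration. At each strict descending ladder time of $S$ from $T$ on, the left end of the black part is a vertex $v$ of the original boundary. By \eqref{corner}, with a fixed positive probability the next edge is closed and its face is incident to the edge $(v,v+1)$. In that case the curve extends to the middle of $(v,v+1)$, and $Z_A\le v$. Take $\Delta=v-Y_A$ at the first success, and apply the Markov property at time $T$.
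\end{proof}

\begin{Lem}\label{lower}
Assume that $(Z_A/A)_{A\ge1}$ is tight. Let $b>0$, $\eps\in(0,\frac12)$ and $A_\eps=A-\lceil2\eps A\rceil$. Then, as $A\to\infty$,
\[
\PP(Z_A\ge bA)\ge\PP\big(Y_{A_\eps}\ge(b+4\eps)A\big)-o(1).
\]
\end{Lem}

\begin{proof}
Run the modified exploration. Define $S'_n$ and $T'$ for it as $S_n$ and $T$ were defined for Algorithm \ref{algSB}. Let $\xi$ be the number of forced steps up to time $T'$.

We first show that $\xi/A\to0$ in probability. The quantity $\xi-1$ is at most the number of boundary vertices $x<-A$ joined to $[-A,0]$ by an inner open path. Fix $L>0$. By reflection, there is such a vertex at distance more than $LA$ from $-A$ with probability at most $\PP(Z_A\ge LA)$. This is uniformly small for large $L$, by tightness. By shift invariance, the expected number of such vertices within distance $LA$ is at most $\sum_{1\le d\le LA}\PP(Z_0\ge d)$. This is $o(A)$, because $Z_0<\infty$ by Lemma \ref{upper}. The claim follows.

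The forced steps have i.i.d., non-positive and integrable increments. By the law of large numbers, with probability tending to one, their sum up to time $T'$ is at least $-\eps A$.

Let $\tilde S$ be the walk started at $A$ and built from the ordinary steps alone, continued independently if necessary. Consider its first value below $\lceil2\eps A\rceil$. For large $A$, this value is at most $-(b+\eps)A$ with probability at least $\PP(Y_{A_\eps}\ge(b+4\eps)A)$. Suppose that this happens, and that the forced steps sum to at least $-\eps A$. Then
\begin{equation}\label{jump}
S'_{T'-1}\ge\eps A\qquad\text{and}\qquad S'_{T'}\le-(b+\eps)A .
\end{equation}

It remains to show that \eqref{jump} produces a crossing with high probability. Consider any face revealed up to time $T'$. It reaches the original boundary at or beyond $(b+\eps)A$ if and only if $R\ge k$, for some $k\ge bA$ that is known before the face is revealed. This happens for at most one of these faces. At each revelation, the current map with its inner colours is an independent copy of the percolated $\hM$. Summing over the revealed faces, the probability that one of them satisfies $R\ge k$ but not $\mathsf{B}_K$ is thus at most
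\[
\sup_{k\ge bA}\PP(\mathsf{B}_K^c\mid R\ge k).
\]
If \eqref{jump} holds, $\eps A>K$, and the last face satisfies $\mathsf{B}_K$, then an inner open path joins the black segment to an original boundary vertex at or beyond $(b+\eps)A-K$. The black segment is connected to $[-A,0]$, so $Z_A\ge bA$. Let $A\to\infty$ and then $K\to\infty$, using Lemma \ref{bridge}.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}: site and bond percolation}

Suppose that one of $Y_A/A$ and $Z_A/A$ converges in distribution to a finite limit. In either case $(Z_A/A)$ is tight, by Lemma \ref{upper}. Lemmas \ref{upper} and \ref{lower} then give, for $b>0$ and small $\eps$,
\[
\PP\big(Y_{A_\eps}\ge(b+4\eps)A\big)-o(1)\le\PP(Z_A\ge bA)\le\PP\big(Y_A\ge(b-\eps)A\big)+o(1).
\]
Since $A_\eps$ takes every large integer value, the other sequence converges to the same limit. The theorem follows from Lemma \ref{DL} and Proposition \ref{ladderSB}.\qed

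\subsection{Crossing probabilities for face percolation}

\subsubsection{Peeling process}

Here it is simpler to explore $M$. For the moment, $\q$ and $p$ are arbitrary.

\begin{Alg}\label{algF}
Initially, the black segment consists of the $A\ge1$ sides of $[-A,0]$. Peel its leftmost side. If a face is revealed, reveal its colour, and add its other sides to the black segment when it is open. If the side is glued to another one, remove the enclosed part. Stop when the black segment has disappeared.
\end{Alg}

By (M2), the length of the black segment performs a random walk, stopped when it becomes non-positive. Its step $X$ equals $m-1$ with probability $p\,\nu(m-1)$ for $m\ge1$, equals $-k-2$ with probability $w_k/c^2$ for $k\ge0$, and equals $-1$ otherwise. When $\g<\infty$, its mean is $p(1+2\g)-1-\g$, which vanishes at $p_{c,\rm face}$.

By induction, the black segment consists exactly of the sides of the unexplored boundary that belong to $[-A,0]$ or to an explored face of the cluster of $[-A,0]$. If the last step glues the peeled side to a side of $[B,\infty)$, there is a crossing. Otherwise the cluster is confined to a region that contains no side of $[B,\infty)$. So, provided the walk does not drift to $+\infty$,
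\begin{equation}\label{exact}
\PP\big(\Cr^M(A,B)\big)=\PP(Y_{A-1}\ge B+2).
\end{equation}

\begin{Lem}\label{transfer}
Assume $\g<\infty$ and $p=p_{c,\rm face}$. If one of $Z_A/A$ and $Y_A/A$ converges in distribution to a finite limit, then the other converges to the same limit.
\end{Lem}

\begin{proof}
Let $A'$ and $B'$ be the numbers of core sides of $M$ in $[-A,0]$ and $[0,B]$. A chain of faces stays in the core or in a single piece. When $B'\ge1$, no piece has sides in both $[-A,0]$ and $[B,\infty)$. In that case $\Cr^M(A,B)$ coincides with the event $\Cr(A',B')$ for the core. The core is independent of $(A',B')$, and $A'/A$ and $B'/B$ tend to $1/\mu$ in probability. By monotonicity, as $A,B\to\infty$,
\[
\PP\Big(\Cr\big(\tfrac{1-\eps}{\mu}A,\tfrac{1+\eps}{\mu}B\big)\Big)-o(1)\le\PP\big(\Cr^M(A,B)\big)\le\PP\Big(\Cr\big(\tfrac{1+\eps}{\mu}A,\tfrac{1-\eps}{\mu}B\big)\Big)+o(1).
\]
We conclude with \eqref{exact}.
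\end{proof}

\subsubsection{Scaling limit}

Let $\Psi(s)=1-\EE[e^{sX}]$ for imaginary $s$. When $\g<\infty$, define for $\operatorname{Re}s\ge0$
\[
f(s)=\sum_{k\ge1}\nu(k)(e^{-sk}-1+sk),\qquad g(s)=\sum_{k\ge2}\nu(-k)(e^{-sk}-1+sk).
\]
At $p=p_{c,\rm face}$, both $\nu$ and $X$ are centered. So by \eqref{WH}, for imaginary $s$,
\begin{equation}\label{system}
\sigma(s)\kappa(-s)=-g(s)-f(-s)+O(s^2),\qquad \Psi(s)=-\tfrac12g(s)-p\,f(-s)+O(s^2).
\end{equation}
We will use the following classical result.

\begin{Thbis}[Rogozin \cite{Rog}]
Suppose that a random walk is attracted, without centering, to a strictly stable law of index $\alpha$ that gives mass $\rho\in(0,1)$ to $(0,\infty)$, and that $\alpha(1-\rho)<1$. Then the walk oscillates, and the tail of $D$ is regularly varying with index $-\alpha(1-\rho)$.
\end{Thbis}

\begin{Prop}\label{direct}
Let $\q$ be of type $\alpha$. Assume either that $\alpha\in(1,\frac32]$ and $p=p_{c,\rm face}$, or that $\alpha\in(\frac12,1)$ and $p\in(0,1)$. Then the walk oscillates, and $\delta$ is regularly varying at $0$ with the index $\beta\in(0,1)$ defined by
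\[
\cot\pi\beta=(1-2p)\cot\pi\alpha .
\]
\end{Prop}

\begin{proof}
Let $\eps_\lambda=\sqrt{1+r}\,\lambda^{-1/2}\kappa(1/\lambda)$, which is regularly varying with index $-\alpha$ by Proposition \ref{types}. For $\alpha>1$, eliminating $f$ from \eqref{system} gives
\[
\Psi(s)=p\,\sigma(s)\kappa(-s)+(p-\tfrac12)\,g(s)+O(s^2).
\]
For $\alpha<1$, the same identity holds with error $O(s)$, provided that the term $sk$ is omitted from the definition of $g$. In both cases, the error at $s/\lambda$ is $o(\eps_\lambda)$.

By \eqref{tail}, $\nu((-\infty,-\lambda])\sim\Gamma(\alpha)\eps_\lambda/\pi$. The usual estimate for regularly varying tails \cite[Section XVII.5]{Fel} therefore gives
\[
\frac{g(s/\lambda)}{\eps_\lambda}\longrightarrow-\frac{\Gamma(\alpha)\Gamma(1-\alpha)}{\pi}\,s^\alpha=-\frac{s^\alpha}{\sin\pi\alpha}.
\]
Take $s=i\theta$ with $\theta>0$. By \eqref{imag}, $\sigma(s/\lambda)\kappa(-s/\lambda)/\eps_\lambda$ tends to $s^{1/2}(-s)^{\alpha-1/2}=ie^{-i\pi\alpha}s^\alpha$. Hence
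\[
\frac{\Psi(s/\lambda)}{\eps_\lambda}\longrightarrow s^\alpha e^{-i\pi\alpha}\Big(\frac i2-\big(p-\tfrac12\big)\cot\pi\alpha\Big)=\frac{\theta^\alpha e^{i\pi(\beta-\alpha/2)}}{2\sin\pi\beta}.
\]
A strictly stable law with positivity parameter $\rho$ has exponent proportional to $\theta^\alpha e^{-i\pi\alpha(\rho-1/2)}$. So the walk is attracted to such a law, with $\alpha(1-\rho)=\beta$. We have $\rho\in(0,1)$: this is clear for $\alpha>1$, and for $\alpha<1$ the number $\beta$ lies strictly between $1-\alpha$ and $\alpha$. Rogozin's theorem and Karamata's theorem finish the proof.
\end{proof}

\subsubsection{Necessity of regular variation}

\begin{Prop}\label{converse}
Assume $\g<\infty$ and $p=p_{c,\rm face}$. If $\delta$ is regularly varying at $0$ with an index $\beta\in(0,1)$, then $\q$ is of type $\alpha$ for some $\alpha\in(1,\frac32]$.
\end{Prop}

\begin{proof}
Write the Wiener--Hopf factorization of $X$ as $\Psi(s)=\delta(s)\tilde\kappa(-s)$, where $\tilde\kappa$ corresponds to the weak ascending ladder height. Put
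\[
N_\lambda=\sigma(1/\lambda)\kappa(1/\lambda)+\delta(1/\lambda)\tilde\kappa(1/\lambda)\ge C^{-1}\lambda^{-3/2},
\]
and, on the half-plane $\mathbb{H}=\{\operatorname{Re}s\ge0\}$,
\[
K_\lambda(s)=\frac{\sigma(1/\lambda)\kappa(s/\lambda)}{N_\lambda},\quad
L_\lambda(s)=\frac{\delta(1/\lambda)\tilde\kappa(s/\lambda)}{N_\lambda},\quad
f_\lambda(s)=\frac{f(s/\lambda)}{N_\lambda},\quad
g_\lambda(s)=\frac{g(s/\lambda)}{N_\lambda}.
\]
We show that all subsequential limits of $K_\lambda$ are multiples of one power function.

\emph{Step 1: compactness.} We have $K_\lambda(1)+L_\lambda(1)=1$, and $|1-e^{-sx}|\le C(1+|s|)(1-e^{-x})$ for $s\in\mathbb{H}$ and $x\ge0$. Therefore $|K_\lambda|$ and $|L_\lambda|$ are at most $C(1+|s|)$. By \eqref{system} and \eqref{imag}, locally uniformly on the imaginary axis,
\begin{equation}\label{scaled}
\begin{aligned}
s^{1/2}K_\lambda(-s)&=-g_\lambda(s)-f_\lambda(-s)+o(1),\\
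s^{\beta}L_\lambda(-s)&=-\tfrac12g_\lambda(s)-p\,f_\lambda(-s)+o(1).
\end{aligned}
\end{equation}
Since $p\ne\frac12$, it follows that $f_\lambda(i)$ and $g_\lambda(i)$ are bounded. For $x>0$, the real and imaginary parts of $e^{-ix}-1+ix$ each have a constant sign, and the sum of their absolute values is comparable to $x\wedge x^2$. Consequently
\[
\sum_{k\in\mathbb{Z}}\nu(k)\Big(\frac{|k|}{\lambda}\wedge\frac{k^2}{\lambda^2}\Big)\le CN_\lambda .
\]
So on $\mathbb{H}$, the functions $f_\lambda$ and $g_\lambda$ are bounded by $C(|s|+|s|^2)$, and their derivatives by $C(1+|s|)$.

From any sequence $\lambda\to\infty$ we can thus extract a subsequence along which $f_\lambda\to f_*$ and $g_\lambda\to g_*$ locally uniformly on $\mathbb{H}$. By \eqref{scaled}, $K_\lambda$ and $L_\lambda$ then converge locally uniformly on the imaginary axis minus $0$. Apply Poisson's formula to the bounded functions $K_\lambda/(1+s)$ and $L_\lambda/(1+s)$. It shows that $K_\lambda\to K$ and $L_\lambda\to L$ locally uniformly on $\mathbb{H}\setminus\{0\}$.

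The four limits are analytic in the open half-plane, continuous on $\mathbb{H}\setminus\{0\}$, and non-negative on $(0,\infty)$. They satisfy \eqref{scaled} without error terms for imaginary $s\neq0$.

\emph{Step 2: a relation between $f_*$ and $K$.} Eliminating $g_*$ gives, on the positive imaginary axis,
\[
s^\beta L(-s)-\tfrac12s^{1/2}K(-s)=(\tfrac12-p)f_*(-s).
\]
Both sides are analytic in the quadrant $\{\operatorname{Re}s<0,\ \operatorname{Im}s>0\}$ and continuous up to its two boundary rays. By Schwarz reflection, they agree throughout the quadrant. Let $s$ tend to $-t$, with $t>0$. The imaginary parts give
\[
2\sin(\pi\beta)\,t^\beta L(t)=t^{1/2}K(t),
\]
so that $K(1)>0$. The real parts then give
\[
f_*(t)=\frac{\cot\pi\beta}{1-2p}\;t^{1/2}K(t).
\]
The constant is non-negative because $f_*\ge0$. It therefore equals $\cot\pi\alpha$ for a unique $\alpha\in(1,\frac32]$, which does not depend on the subsequence. The last identity extends analytically to $\mathbb{H}\setminus\{0\}$.

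\emph{Step 3: identification of $K$.} Substitute this identity in the first line of \eqref{scaled}. On the positive imaginary axis we obtain $g_*(s)=-(1-i\cot\pi\alpha)\,s^{1/2}K(-s)$, which can be written
\[
-\sin(\pi\alpha)\,s^{-\alpha}g_*(s)=(-s)^{1/2-\alpha}K(-s).
\]
By conjugation, the same holds on the negative imaginary axis. Define $E(s)$ by the left-hand side for $\operatorname{Re}s\ge0$, and by the right-hand side for $\operatorname{Re}s\le0$. By Morera's theorem, $E$ is analytic on $\mathbb{C}\setminus\{0\}$.

By the bounds of Step 1, $E(s)=O(|s|^{-1})$ near $0$, and $E(s)=O(s^{-1/2})$ as $s\downarrow0$ along the positive axis. The singularity at $0$ is thus removable. The same bounds give $E(s)=o(|s|)$ at infinity, since $\alpha>1$. So $E$ is constant, and $K(t)=K(1)\,t^{\alpha-1/2}$.

As the initial sequence was arbitrary, $\kappa(t/\lambda)/\kappa(1/\lambda)\to t^{\alpha-1/2}$ for every $t>0$. By Proposition \ref{types}, $\q$ is of type $\alpha$.
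\end{proof}

\subsubsection{Proof of Theorem \ref{main} (face percolation) and of Theorem \ref{dense}}

By Lemmas \ref{transfer} and \ref{DL}, $Z_A/A$ has a finite limit that is not almost surely zero if and only if $\delta$ is regularly varying with an index $\beta\in(0,1)$. The crossing probabilities then converge to $\Phi_\beta$. By Propositions \ref{direct} and \ref{converse}, this happens exactly when $\q$ is of some type $\alpha\in(1,\frac32]$. The stated value of $\beta$ follows from $2p_{c,\rm face}-1=1/(1+2\g)$. This proves Theorem \ref{main}. Theorem \ref{dense} follows from \eqref{exact}, Proposition \ref{direct} and Lemma \ref{DL}.\qed

\subsection{Proof of Corollary \ref{cor}}

If \eqref{angel} holds for all $a,b>0$, then Theorem \ref{main} applies, with $\beta=\frac12$. In each of the three models, $\beta=\frac12$ is equivalent to $\alpha=\frac32$. A bounded $V$ is slowly varying, so the first part follows.

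For the second part, fix $\q$ of type $\alpha\in(1,\frac32)$; such sequences exist, see \cite{Cur}. For $t\in(0,1]$, set
\[
q^{(t)}_k=t^{k/2}q_k+(1-t)\mathbf{1}_{\{k=2\}}.
\]
Collapsing the faces of degree two that carry the weight $1-t$ gives each remaining edge a factor $1/t$. So $W_\ell$ and $W^\bullet_\ell$ are multiplied by $t^{-\ell/2}$. Hence $c$ becomes $t^{-1/2}c$, and $\nu(k)$ becomes $t\nu(k)+(1-t)\mathbf{1}_{\{k=0\}}$. The type is unchanged, while $\g$ becomes $t\g$. The parameter of face percolation therefore satisfies
\[
\cot\pi\beta=-\frac{\cot\pi\alpha}{1+2t\g},
\]
and it increases continuously and strictly to $2-\alpha$ as $t$ decreases to $0$.\qed

\begin{thebibliography}{99}

\bibitem{Ang} O. Angel. Scaling of percolation on infinite planar maps, I. arXiv:math/0501006.

\bibitem{AC} O. Angel and N. Curien. Percolations on random maps I: half-plane models. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 51:405--431, 2015.

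\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Bud} T. Budd. The peeling process of infinite Boltzmann planar maps. \emph{Electron. J. Combin.}, 23, 2016. arXiv:1506.01590.

\bibitem{BC} T. Budd and N. Curien. Simple peeling of planar maps with application to site percolation. \emph{Canad. J. Math.}, 74, 2022. arXiv:1909.10217.

\bibitem{Cur} N. Curien. \emph{Peeling Random Planar Maps}. Lecture Notes in Mathematics 2335, Springer, 2023.

\bibitem{CM} N. Curien and G. Miermont. Uniform infinite planar quadrangulations with a boundary. \emph{Random Structures Algorithms}, 47:30--58, 2015.

\bibitem{CR} N. Curien and L. Richier. Duality of random planar maps via percolation. \emph{Ann. Inst. Fourier}, 70:2425--2471, 2020.

\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II. Wiley, second edition, 1971.

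\bibitem{GM} E. Gwynne and J. Miller. Convergence of percolation on uniform quadrangulations with boundary to SLE$_6$ on $\sqrt{8/3}$-Liouville quantum gravity. arXiv:1701.05175.

\bibitem{HS} N. Holden and X. Sun. Convergence of uniform triangulations under the Cardy embedding. \emph{Acta Math.}, 230:93--203, 2023.

\bibitem{MSW} J. Miller, S. Sheffield and W. Werner. Simple conformal loop ensembles on Liouville quantum gravity. \emph{Ann. Probab.}, 50, 2022. arXiv:2002.05698.

\bibitem{Ric} L. Richier. Universal aspects of critical percolation on random half-planar maps. \emph{Electron. J. Probab.}, 20, 2015. arXiv:1412.7696.

\bibitem{RicB} L. Richier. Limits of the boundary of random planar maps. \emph{Probab. Theory Related Fields}, 172, 2018. arXiv:1704.01950.

\bibitem{Rog} B. A. Rogozin. The distribution of the first ladder moment and height and fluctuations of a random walk. \emph{Theory Probab. Appl.}, 16:575--595, 1971.

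\end{thebibliography}

\end{document}
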